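# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR STATIONARY LINEAR PROCESSES

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the central limit theorem of Peligrad and Utev [*Ann. Probab.* **34** (2006) 1608–1622] for linear processes with square summable coefficients and dependent, possibly nonergodic, innovations. One inequality replaces the innovations by a single stationary martingale difference sequence, which also identifies the random variance of the limit. The proof uses no blocks and quotes no central limit theorem. It also works under a weaker dependence condition.

**1. Introduction.** Consider a stationary sequence $(Y_j)_{j\in\mathbb Z}$, with invariant sigma field $\mathcal I$ and filtration $\mathcal F_j=\sigma(Y_l,\,l\le j)$, and centered, square integrable innovations $\xi_j=g(\ldots,Y_{j-1},Y_j)$. Given real coefficients with $A=\sum_{j\in\mathbb Z}a_j^2<\infty$, put

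$$
X_k=\sum_{j\in\mathbb Z}a_{k+j}\xi_j,\qquad S_n=\sum_{k=1}^nX_k,\qquad b_{n,j}=\sum_{k=1}^n a_{k+j},\qquad b_n^2=\sum_{j\in\mathbb Z}b_{n,j}^2. \tag{1}
$$

For i.i.d. innovations, Ibragimov [7] showed that $S_n/b_n$ is asymptotically normal whenever $b_n\to\infty$, however long the memory of $(X_k)$. Peligrad and Utev [14] extended this to dependent innovations by means of the quantities

$$
\Gamma_p=\sum_{k=0}^\infty\big|E[\xi_kE(\xi_0|\mathcal F_{-p})]\big|,\qquad p\ge0 .
$$

They assume that all the $\Gamma_p$ are finite and that $(\Gamma_1+\cdots+\Gamma_p)/p\to0$. Their Theorem 1 is therefore contained in the following statement.

**THEOREM 1.** *Suppose that $b_n\to\infty$, that $\Gamma_0<\infty$ and that*

$$
\liminf_{p\to\infty}\Gamma_p=0. \tag{2}
$$

*Then the innovations have a continuous spectral density $f$, and there is an $\mathcal I$-measurable variable $\eta\ge0$, with mean $2\pi f(0)$, for which*

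$$
\frac1nE\big((\xi_0+\cdots+\xi_n)^2\,\big|\,\mathcal F_0\big)\to\eta\quad\text{in }\mathbb L_1 . \tag{3}
$$

*Furthermore, with $N$ standard normal and independent of $\eta$,*

$$
\frac{\operatorname{Var}(S_n)}{b_n^2}\to2\pi f(0)\qquad\text{and}\qquad\frac{S_n}{b_n}\Longrightarrow\sqrt\eta\,N. \tag{4}
$$

*If $(\xi_j)_{j\in\mathbb Z}$ is ergodic, then $\eta=2\pi f(0)$ almost surely.*

The proof in [14] cuts the sum into blocks, averages the coefficients over each block and builds a different martingale for each block length. A second blocking handles the quadratic variation. That proof also imports the central limit theorem for martingale arrays, the Lindeberg condition from [13], and a proposition of Dedecker and Merlevède [2], which supplies $\eta$ and (3). The version for general weights in [12] refers back to the same argument. We know of no other proof in this generality, although we have not been able to consult the treatment of linear processes in the monograph [10].

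None of these steps is needed below. To describe what replaces them, we realize $(Y_j)$ on its sequence space and identify sigma fields up to null sets. Let $U$ be the shift operator, so that $\xi_j=U^j\xi_0$. Write $E_j=E(\cdot|\mathcal F_j)$ and note that $UE_j=E_{j+1}U$. Let $\mathcal M$ be the range in $\mathbb L_2$ of the projection $P_0=E_0-E_{-1}$. For $D\in\mathcal M$, the variables $U^jD$ are martingale differences.

Call an array of real weights $(w_{n,j})$ *flat* if

$$
\sum_{j\in\mathbb Z}w_{n,j}^2=1\qquad\text{and}\qquad\delta_n:=\Big(\sum_{j\in\mathbb Z}(w_{n,j+1}-w_{n,j})^2\Big)^{1/2}\to0,
$$

and, whenever the series converge, set

$$
W_nh=\sum_{j\in\mathbb Z}w_{n,j}U^jh,\qquad V_nh=\sum_{j\in\mathbb Z}w_{n,j}^2U^jh .
$$

By orthogonality, $\|W_nD\|_2=\|D\|_2$ for $D\in\mathcal M$. The main step is the following approximation.

**PROPOSITION 2.** *Assume (2). Then $\sum_jc_j\xi_j$ converges in $\mathbb L_2$ for all square summable $(c_j)$, and there is one $D\in\mathcal M$ such that $\|W_n\xi_0-W_nD\|_2\to0$ for every flat array.*

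The point is that $\Gamma_p$ is exactly the sum, over nonnegative lags, of the absolute autocovariances of the stationary sequence $(E_{j-p}\xi_j)_{j\in\mathbb Z}$. It therefore bounds every weighted sum of that sequence.

The closest earlier result is Proposition 2.2 of Dedecker, Merlevède and Peligrad [3]. It gives the same kind of approximation under Hannan's condition $\sum_l\|P_0\xi_l\|_2<\infty$, $E(\xi_0|\mathcal F_{-\infty})=0$ (see [6]), which implies (2). There $D$ is the sum of an absolutely convergent series. Here it comes from a Cauchy argument that is familiar for unweighted sums, in the line of Gordin [4], Zhao and Woodroofe [17], and Gordin and Peligrad [5]. For such sums, the sequences $(E_{j-p}\xi_j)_j$ appear in the criteria of [17] and [11], and Klicnarová and Volný [8] showed that a subsequence suffices in the criterion of [17].

The same bound removes the remaining assumption on the covariances. This supplement is not used in proving Theorem 1.

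**PROPOSITION 3.** *Theorem 1 remains true without the assumption $\Gamma_0<\infty$. Moreover, there are innovations satisfying (2) for which $\Gamma_0=\sum_{k\ge0}|E[\xi_0\xi_k]|=\infty$.*

Proposition 2 reduces the problem to the martingale case, which is essentially Proposition 4 of [14]. We prove it directly by the classical device of a compensated exponential (compare Brown [1] and McLeish [9]). Since $W_n$ is an isometry on $\mathcal M$, only bounded differences need to be considered.

**PROPOSITION 4.** *Let $D\in\mathcal M$ and $\eta=E(D^2|\mathcal I)$. For every flat array and every real $t$,*

$$
E\,e^{itW_nD}\to E\,e^{-t^2\eta/2}. \tag{5}
$$

Section 2 proves Propositions 4 and 2 and then the theorem. Section 3 is devoted to Proposition 3. Three elementary lemmas are proved in the Appendix.

**2. Proofs.**

PROOF OF PROPOSITION 4. Replacing $D$ by $D'\in\mathcal M$ changes the left side of (5) by at most $|t|\,\|D-D'\|_2$, uniformly in $n$, and the right side by at most $t^2\|D^2-D'^2\|_1/2$. The bounded variables $P_0(D1_{\{|D|\le m\}})$ lie in $\mathcal M$ and tend to $D$ in $\mathbb L_2$. So we may assume that $|D|\le K$. Below, $C$ denotes constants depending only on $t$ and $K$.

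Fix $n$ and put

$$
x_j=t\,w_{n,j}U^jD,\qquad L_k=\exp\Big(-\frac{t^2\eta}2+\sum_{j\le k}\Big(ix_j+\frac{x_j^2}2\Big)\Big).
$$

Since $\sum_jx_j^2\le t^2K^2$, we have $|L_k|\le C$. By Lemma A.3, $\eta$ is $\mathcal F_{k-1}$-measurable. Hence so is $L_{k-1}$, and $E[L_{k-1}x_k]=0$. Taylor's formula now gives

$$
|EL_k-EL_{k-1}|=\big|E\big[L_{k-1}\big(e^{ix_k+x_k^2/2}-1-ix_k\big)\big]\big|\le C|w_{n,k}|^3 .
$$

Sum over $k\in\mathbb Z$. As $L_k$ converges boundedly in probability when $k\to\pm\infty$, we obtain

$$
\Big|E\big[e^{itW_nD}\,e^{t^2(V_n(D^2)-\eta)/2}\big]-E\,e^{-t^2\eta/2}\Big|\le C\sup_k|w_{n,k}| .
$$

The right side tends to $0$ by Lemma A.1. The factor $e^{t^2(V_n(D^2)-\eta)/2}$ is bounded by $C$ and tends to $1$ in probability by Lemma A.3. This proves (5). $\square$

PROOF OF PROPOSITION 2. Throughout, $p$ and $q$ run through a fixed subsequence along which $\Gamma_p$ is finite and tends to $0$. Put $R_p=E_{-p}\xi_0$, $d_l=P_0\xi_l$ and $D_p=d_0+\cdots+d_{p-1}\in\mathcal M$. Since $U^{-l}d_l=E_{-l}\xi_0-E_{-l-1}\xi_0$,

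$$
\xi_0=R_p+\sum_{l=0}^{p-1}U^{-l}d_l. \tag{6}
$$

For $k\ge0$ the variable $R_p$ is $\mathcal F_{k-p}$-measurable, so $E[R_p\,U^kR_p]=E[R_p\,E_{k-p}\xi_k]=E[R_p\,\xi_k]$. By Lemma A.2,

$$
\|W_nR_p\|_2^2\le\sum_{k\in\mathbb Z}\big|E[R_p\,U^kR_p]\big|\le2\Gamma_p. \tag{7}
$$

The same lemma, applied to each term of (6), gives the convergence of $\sum_jc_j\xi_j$. Next, by orthogonality and Lemma A.1,

$$
\|W_nU^{-l}d_l-W_nd_l\|_2=\Big\|\sum_j(w_{n,j+l}-w_{n,j})U^jd_l\Big\|_2\le l\,\delta_n\|\xi_0\|_2 .
$$

Applying $W_n$ to (6), we arrive at the basic inequality

$$
\|W_n\xi_0-W_nD_p\|_2\le\sqrt{2\Gamma_p}+p^2\delta_n\|\xi_0\|_2. \tag{8}
$$

Use (8) for both $p$ and $q$, and let $n\to\infty$. Because $W_n$ is an isometry on $\mathcal M$, this yields

$$
\|D_p-D_q\|_2\le\sqrt{2\Gamma_p}+\sqrt{2\Gamma_q}.
$$

Thus $D_p$ converges to some $D\in\mathcal M$, which does not depend on the weights. By (8) again,

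$$
\limsup_{n\to\infty}\|W_n\xi_0-W_nD\|_2\le\sqrt{2\Gamma_p}+\|D_p-D\|_2,
$$

and the right side tends to $0$ as $p\to\infty$. $\square$

PROOF OF THEOREM 1. Since $\Gamma_0<\infty$, the covariances $r(k)=E[\xi_0\xi_k]$ are absolutely summable. So the spectral density is the continuous function $f(t)=(2\pi)^{-1}\sum_kr(k)e^{ikt}$, and Lemma A.2 shows that, for every flat array,

$$
\|W_n\xi_0\|_2^2\to2\pi f(0). \tag{9}
$$

Take $D$ from Proposition 2 and define $\eta=E(D^2|\mathcal I)$. Then $E\eta=\|W_nD\|_2^2$ for all $n$, so (9) gives $E\eta=2\pi f(0)$. We now make two choices of weights.

First let $w_{n,j}=b_{n,j}/b_n$, so that $W_n\xi_0=S_n/b_n$. As $b_{n,j+1}-b_{n,j}=a_{j+n+1}-a_{j+1}$, we have $\delta_n\le2\sqrt A/b_n\to0$. The first part of (4) is then (9). The second follows from Propositions 2 and 4, since $Ee^{-t^2\eta/2}$ is the characteristic function of $\sqrt\eta N$.

Next let $w_{n,j}=n^{-1/2}1_{\{1\le j\le n\}}$, for which $\delta_n^2=2/n$, and write $T_n=\xi_0+\cdots+\xi_n$. Proposition 2 gives $\|n^{-1/2}T_n-W_nD\|_2\to0$, and so $\|n^{-1}T_n^2-(W_nD)^2\|_1\to0$. By the martingale property and Lemma A.3,

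$$
E_0\big[(W_nD)^2\big]=E_0\big[V_n(D^2)\big]\to E_0\eta=\eta\quad\text{in }\mathbb L_1 .
$$

This proves (3).

Finally, suppose that $(\xi_j)$ is ergodic; $(Y_j)$ need not be. For fixed $n$, the ergodic averages of $T_n^2$ then have a constant limit, so $E(T_n^2|\mathcal I)$ is constant. Conditioning (3) on $\mathcal I\subset\mathcal F_0$ shows that $\eta$ is a limit of constants. Hence $\eta=E\eta=2\pi f(0)$. $\square$

**3. An extension and an example.**

PROOF OF PROPOSITION 3. *Removing the summability of covariances.* The assumption $\Gamma_0<\infty$ was used only to obtain a continuous spectral density satisfying (9). We derive this from (2), keeping the notation and the subsequence from the proof of Proposition 2.

By (6), $h_p=\xi_0-R_p$ has only finitely many nonzero autocovariances, so it has a continuous spectral density $f_p$. For any $h$ with absolutely summable autocovariances, expanding the square gives

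$$
\lim_{n\to\infty}\frac1n\Big\|\sum_{j=1}^ne^{ijt}U^jh\Big\|_2^2=\sum_{k\in\mathbb Z}E[h\,U^kh]\,e^{ikt}.
$$

This limit equals $2\pi f_p(t)$ for $h=h_p$, and by (7) it is at most $2\Gamma_p$ for $h=R_p$. Since $h_p+R_p=h_q+R_q$, the triangle inequality yields

$$
\sup_t\Big|\sqrt{2\pi f_p(t)}-\sqrt{2\pi f_q(t)}\Big|\le\sqrt{2\Gamma_p}+\sqrt{2\Gamma_q}.
$$

Hence $f_p$ converges uniformly to a continuous function $f$. As $\|\xi_0-h_p\|_2^2\le\Gamma_p\to0$, the covariances converge too, and $f$ is the spectral density of $(\xi_j)$. Lemma A.2 gives $\|W_nh_p\|_2^2\to2\pi f_p(0)$, while (7) gives $\|W_n\xi_0-W_nh_p\|_2^2\le2\Gamma_p$ for all $n$. Letting $n\to\infty$ and then $p\to\infty$, we obtain (9).

*Innovations with nonsummable covariances.* We use the Golay–Rudin–Shapiro polynomials (see [16]), defined by $F_0=G_0=1$ and

$$
F_{m+1}(z)=F_m(z)+z^{2^m}G_m(z),\qquad G_{m+1}(z)=F_m(z)-z^{2^m}G_m(z).
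$$

By induction, $F_m$ and $G_m$ have degree $2^m-1$ and coefficients $\pm1$, and $|F_m|^2+|G_m|^2=2^{m+1}$ on the unit circle. Let $Y_j=(\varepsilon_{m,j},\varepsilon'_{m,j})_{m\ge1}$, where all the entries, for all $j$, are independent standard normal variables. Put

$$
\zeta_m=2^{-m/2}\,U^{-2^m}\big(F_m(U^{-1})\varepsilon_{m,0}+G_m(U^{-1})\varepsilon'_{m,0}\big),\qquad \xi_0=\sum_{m=1}^\infty\frac{\varepsilon_{m,0}+\zeta_m}{m}.
$$

Each sequence $(U^j\zeta_m)_j$ has constant spectral density and variance $2$, and these sequences are independent for different $m$. The variable $\zeta_m$ involves only the $Y_{-l}$ with $2^m\le l<2^{m+1}$. So for $p=2^s$, $s\ge1$, we have $R_p=\sum_{m\ge s}\zeta_m/m$, whose shifts are uncorrelated. Therefore $\Gamma_p=2\sum_{m\ge s}m^{-2}$, and (2) holds.

On the other hand, for $2^m\le k<2^{m+1}$,

$$
|E[\xi_0\xi_k]|=m^{-2}\,\big|E[\varepsilon_{m,0}\,U^k\zeta_m]\big|=m^{-2}2^{-m/2}.
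$$

Thus $\Gamma_0\ge\sum_mm^{-2}2^{m/2}=\infty$. $\square$

Since $\Gamma_0$ does not depend on the filtration, no other choice of filtration brings this example under the hypothesis of [14].

## APPENDIX

The three lemmas below are standard. In each of them, $(w_{n,j})$ is a flat array.

*Facts about weights.*

**LEMMA A.1.** *For every integer $k$,*

$$
\sum_j(w_{n,j+k}-w_{n,j})^2\le k^2\delta_n^2\qquad\text{and}\qquad\sup_jw_{n,j}^2\le\sum_j|w_{n,j+1}^2-w_{n,j}^2|\le2\delta_n .
$$

PROOF. The first bound is the triangle inequality in $\ell_2$. The second follows by telescoping, since $w_{n,j}\to0$ as $j\to-\infty$. The third is the Cauchy–Schwarz inequality. $\square$

*Facts about covariances.*

**LEMMA A.2.** *Let $h\in\mathbb L_2$ be such that $r(k)=E[h\,U^kh]$ is absolutely summable. For every real square summable $(c_j)$, the series $\sum_jc_jU^jh$ converges in $\mathbb L_2$, and*

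$$
\Big\|\sum_jc_jU^jh\Big\|_2^2=\sum_kr(k)\sum_jc_jc_{j+k}\le\sum_k|r(k)|\sum_jc_j^2 .
$$

*Moreover, $\|W_nh\|_2^2\to\sum_kr(k)$.*

PROOF. For finitely supported $(c_j)$, expand the square and use $\sum_j|c_jc_{j+k}|\le\sum_jc_j^2$. The resulting bound gives the convergence of the series in general, and the identity extends by dominated convergence. The last assertion also follows by dominated convergence, because by Lemma A.1

$$
\sum_jw_{n,j}w_{n,j+k}=1-\frac12\sum_j(w_{n,j+k}-w_{n,j})^2\to1 .\qquad\square
$$

*Facts about ergodic averages.* The convergence in the last lemma is obtained by Riesz's proof [15] of the mean ergodic theorem.

**LEMMA A.3.** *For $h\in\mathbb L_1$ we have $V_nh\to E(h|\mathcal I)$ in $\mathbb L_1$. Also, $\mathcal I\subset\mathcal F_j$ for every $j$, up to null sets.*

PROOF. The operators $V_n$ and $E(\cdot|\mathcal I)$ are contractions of $\mathbb L_1$, so it suffices to check convergence on a set with dense span. Both fix invariant functions. If $h=u-Uu$ with $u\in\mathbb L_2$, then $E(h|\mathcal I)=0$ and, by Lemma A.1,

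$$
\|V_nh\|_1\le\|u\|_1\sum_j|w_{n,j}^2-w_{n,j-1}^2|\to0 .
$$

An element of $\mathbb L_2$ orthogonal to all the $u-Uu$ is invariant. So these two kinds of functions span a dense subspace of $\mathbb L_2$, hence of $\mathbb L_1$.

For the second claim, let $h$ be bounded and invariant. Since $U(h-E_jh)=h-E_{j+1}h$, the norm $\|h-E_jh\|_2$ does not depend on $j$. It tends to $0$ as $j\to\infty$, so it vanishes for all $j$. $\square$
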